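\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\qS}{\widetilde{S}^q}
\newcommand{\pairing}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title[Counting cylinders on $\ZZ$-covers: a short proof]{Counting cylinders on $\ZZ$-covers of square-tiled surfaces: a short proof}
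\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigiani and Pardo proved that the cylinders on a zero holonomy $\ZZ$-cover of a genus $2$ square-tiled surface, counted up to deck transformations, obey a quadratic asymptotic, and that its leading constant is a limit of constants of finite cyclic covers. We derive both results from Veech's counting theorem, using inclusion--exclusion and an induction on rank. The argument needs no information about the monodromy group, and it applies to every $\ZZ$-cover of every Veech surface. We also recover their examples of sub-quadratic growth.
\end{abstract}

\maketitle

\section{Introduction}

On the square torus, families of closed geodesics correspond to primitive vectors of $\ZZ^2$ up to sign. Counting those of length at most $L$ is therefore a form of the Gauss circle problem, and the answer is asymptotic to $\pi L^2/(2\zeta(2))$. On a translation surface of higher genus, closed geodesics sweep out cylinders. Veech~\cite{Vee89} showed that their number is again asymptotic to $c\cdot\pi L^2$ when the derivatives of the affine symmetries form a lattice in $\SL_2(\RR)$. Such surfaces are called \emph{Veech surfaces}, and they include all square-tiled surfaces. The number $c$ is the \emph{Siegel--Veech constant} of the count.

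Only some cylinders remain closed when lifted to an infinite cyclic cover. These need not be permuted by any finite index subgroup of the affine group, so Veech's theorem does not count them. Artigiani and Pardo~\cite{AP} recently solved this counting problem for zero holonomy covers of genus $2$ square-tiled surfaces. We give a simpler proof of their theorem, in which neither the genus nor the holonomy plays a role.

\subsection{Main results}

Let $\Sigma$ be the set of singularities and marked points of a translation surface $S$. A $\ZZ$-cover $\tS$ branched only over $\Sigma$ is defined by a class $\eta\in H_1(S,\Sigma;\ZZ)$. We write $N(\tS,L)$ for the number of $\ZZ$-orbits of maximal cylinders of length at most $L$ on $\tS$.

\begin{bigthm}\label{thm:A}
Let $S$ be a Veech surface, for instance a square-tiled surface of genus $2$, and let $\tS$ be any $\ZZ$-cover of $S$ branched only over $\Sigma$. There is a constant $c(\tS)\ge0$ such that
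\[
  N(\tS,L)=c(\tS)\cdot\pi L^2+o(L^2).
\]
\end{bigthm}

The main theorem of~\cite{AP} is the case where $S$ is square-tiled of genus $2$ and $\eta$ has zero holonomy. As in that paper, $c(\tS)$ is the Siegel--Veech constant of a family of \emph{good} cylinders on $S$ (Definition~\ref{def:good}). It vanishes exactly when this family is empty, and we reprove the result of~\cite{AP} that this can happen.

\begin{bigthm}\label{thm:B}
For all odd $a\ge3$ and $b\ge1$, the Hubert--Weitze-Schmith\"usen staircase $\tS_{a,b}$, which is a zero holonomy $\ZZ$-cover of a genus $2$ square-tiled surface, satisfies $N(\tS_{a,b},L)=o(L^2)$.
\end{bigthm}

The estimate behind Theorem~\ref{thm:A} also gives the approximation by finite covers, which is proved in~\cite{AP} for genus $2$, zero holonomy and prime degree.

\begin{bigthm}\label{thm:C}
In the setting of Theorem~\ref{thm:A}, let $\qS$ be the $\ZZ/q\ZZ$-cover defined by $\eta$, with the flat metric lifted from $S$, and let $c(\qS)$ be the Siegel--Veech constant of its cylinders. Then, as $q\to\infty$ through all positive integers,
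\[
  \frac1q\,c(\qS)\longrightarrow c(\tS).
\]
\end{bigthm}

\subsection{Related results}

Good cylinders go back to Avila and Hubert~\cite{AH}. Pardo~\cite{Par18} used them to count periodic trajectories in wind-tree models, by showing that the other cylinders with closed lifts, the \emph{bad} ones, are negligible. For Veech wind-tree models he obtained a power saving, using critical exponents and a theorem of Brooks~\cite{Par17}. Both works rely on two-dimensional symplectic pieces of the homology.

The proof in~\cite{AP} has three cases. In the stratum $\cH(2)$ it invokes~\cite[Theorem~4.1]{Par18}. In $\cH(1,1)$ it uses M\"oller's arithmeticity theorem for the monodromy in genus $2$ to separate a split case from a non-split one. The split case is reduced to~\cite{Par18}. The non-split case is treated modulo large primes, with strong approximation~\cite{MVW} and the counting method of Aulicino, Calderon, Matheus, Salter and Schmoll~\cite{ACMSS}.

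None of these results is used here. The only substantial input is Veech's theorem, which~\cite{AP} also needs in order to count good cylinders. To our knowledge, Theorems~\ref{thm:A} and~\ref{thm:C} are new in the stated generality. On the other hand, we obtain no error term, and we do not repeat the evaluation of the constants in $\cH(2)$ carried out in~\cite[Section~3]{AP}.

\subsection{A sketch of the proofs}

A cylinder lifts to cylinders when its core curve has zero intersection with $\eta$. Following~\cite{AP}, we relax this to a congruence modulo $q$. The relaxed condition is invariant under a finite index subgroup of the affine group, so Veech's theorem assigns it a density. We must show that the cylinders which satisfy it without being good have small density when $q$ is large.

For this, we replace $\eta$ by an arbitrary group $V$ of homology classes containing it, and impose the congruence on all of $V$. If the span of $V$ has a finite orbit under the affine group, then for large $q$ only good cylinders qualify. Otherwise $V$ has arbitrarily many translates with distinct spans. They define sets of cylinders of equal density, and the intersection of two of these sets is defined by a group of larger rank. By induction the intersections are negligible. There is only room for many almost disjoint sets of equal density if that density is small.

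The last step adapts a classical argument of Furstenberg, which shows that a stationary measure on projective space for a strongly irreducible group gives no mass to proper subspaces; see~\cite{Fur63} and~\cite[Chapter~III]{BL}. Our contribution is to apply it to Siegel--Veech constants, with good cylinders defined so that no irreducibility has to be checked.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls Veech's theorem. Theorem~\ref{thm:A} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:C} in Section~\ref{sec:finite}. Section~\ref{sec:genus2}, on which these proofs do not depend, shows that our good cylinders are those of~\cite{AP} in their setting and proves Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Translation surfaces}

Let $S$ be a compact translation surface and $\Sigma$ a non-empty finite set containing its singularities. In genus $2$ we take $\Sigma$ to be exactly the singular set. Let $\Aff(S)$ be the group of orientation preserving affine homeomorphisms that preserve $\Sigma$, and $D\colon\Aff(S)\to\SL_2(\RR)$ the derivative. We assume throughout that $S$ is a Veech surface, that is, $D(\Aff(S))$ is a lattice. This holds for square-tiled surfaces~\cite{GJ}.

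A \emph{cylinder} is a maximal open cylinder of closed geodesics in $S\setminus\Sigma$. The core curve of a cylinder $C$ gives a class $\gamma_C\in H_1(S\setminus\Sigma;\ZZ)$, defined up to sign, and the \emph{length} of $C$ is $|\hol(\gamma_C)|$. There are finitely many cylinders of bounded length. Put
\[
  H=H_1(S,\Sigma;\ZZ),\qquad H_\QQ=H\otimes\QQ .
\]
The group $H$ is free abelian of finite rank. Intersection gives an integral pairing between $H_1(S\setminus\Sigma;\ZZ)$ and $H$, and
\begin{equation}\label{eq:equiv}
  \pairing{\gamma_{\phi C},\phi x}=\pm\pairing{\gamma_C,x}
  \qquad(\phi\in\Aff(S),\ x\in H).
\end{equation}

We call a set of cylinders, or a subspace of $H_\QQ$, \emph{virtually invariant} if its orbit under $\Aff(S)$ is finite. Equivalently, its stabilizer has finite index.

\subsection{\texorpdfstring{$\ZZ$}{Z}-covers of translation surfaces}

A class $\eta\in H$ defines the $\ZZ$-cover of $S\setminus\Sigma$ with monodromy $\gamma\mapsto\pairing{\gamma,\eta}$, and every $\ZZ$-cover arises in this way~\cite{HW}. The points above $\Sigma$ are treated as singular. If $\pairing{\gamma_C,\eta}=0$, the preimage of $C$ is one $\ZZ$-orbit of cylinders isometric to $C$. Otherwise it consists of infinite strips. Hence $N(\tS,L)$ is the number of cylinders $C$ on $S$ of length at most $L$ with $\pairing{\gamma_C,\eta}=0$.

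\subsection{Siegel--Veech constants}

We use the following classical results. Part (1) is from~\cite{Vee89}. For part (2) see~\cite{Vee89} and~\cite[Section~16]{Vee98}; an effective version is stated in~\cite[Theorem~4.2]{BF}.

\begin{theorem}[Veech]\label{thm:veech}
\leavevmode
\begin{enumerate}
\item On a Veech surface $S$, the group $\Aff(S)$ has finitely many orbits of cylinders.
\item Let $\Gamma<\SL_2(\RR)$ be a lattice containing $-I$, and let $v\ne0$ be a vector whose orbit $\Gamma v\subset\RR^2$ is discrete. There is a constant $c>0$ such that, for every $g\in\SL_2(\RR)$,
\[
  \#\{u\in\Gamma v:\ |gu|\le L\}\sim c\cdot\pi L^2 .
\]
\end{enumerate}
\end{theorem}

For a set $X$ of cylinders, let $N(X,L)$ be the number of its members of length at most $L$.

\begin{lemma}\label{lem:density}
If $X$ is a virtually invariant set of cylinders, then the limit
\[
  c(X)=\lim_{L\to\infty}\frac{N(X,L)}{\pi L^2}
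\]
exists, and it is positive unless $X$ is empty. Moreover, $c(\phi X)=c(X)$ for every $\phi\in\Aff(S)$.
\end{lemma}

\begin{proof}
The derivatives of the stabilizer of $X$, together with $-I$, generate a lattice $\Gamma$. Let $\nu(u)$ be the number of $C\in X$ with $\hol(\gamma_C)=\pm u$. The function $\nu$ is $\Gamma$-invariant and, by Theorem~\ref{thm:veech}(1), it is supported on finitely many discrete $\Gamma$-orbits. Since
\[
  N(\phi X,L)=\frac12\sum_{|D\phi\cdot u|\le L}\nu(u),
\]
it suffices to apply Theorem~\ref{thm:veech}(2) to each orbit, with $g=D\phi$.
\end{proof}

Virtually invariant sets are closed under finite unions and complements, and $c$ is finitely additive on them. We write $c(S)$ for its value on the set of all cylinders.

\section{\texorpdfstring{$\ZZ$}{Z}-covers of Veech surfaces}\label{sec:main}

\subsection{Good and bad cylinders}

Fix $\eta\in H$. The space $H_\QQ$ is virtually invariant, and so is the intersection of any two virtually invariant subspaces. Hence there is a smallest virtually invariant subspace $K\subseteq H_\QQ$ containing $\eta$. Its stabilizer $G$ has finite index in $\Aff(S)$.

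\begin{definition}\label{def:good}
A cylinder $C$ is \emph{good} if $\pairing{\gamma_C,x}=0$ for all $x\in K$. It is \emph{bad} if it is not good and $\pairing{\gamma_C,\eta}=0$.
\end{definition}

By~\eqref{eq:equiv}, the set $\cG$ of good cylinders is $G$-invariant. For a subgroup $V\le H$ and an integer $q\ge1$, let
\[
  B_q(V)=\{C\notin\cG:\ \pairing{\gamma_C,x}\equiv0\pmod q\ \text{ for all }x\in V\}.
\]
This set is preserved by the elements of $G$ that act trivially on the finite group $H/qH$. It is therefore virtually invariant, and $c(B_q(V))$ is defined. Directly from the definition,
\begin{equation}\label{eq:rules}
  B_q(V)\cap B_q(V')=B_q(V+V'),
  \qquad
  \phi B_q(V)=B_q(\phi V)\quad(\phi\in G).
\end{equation}

\subsection{Reduction to good cylinders}

\begin{proposition}\label{prop:key}
For every subgroup $V\le H$ containing $\eta$, we have $c(B_q(V))\to0$ as $q\to\infty$.
\end{proposition}

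\begin{proof}
We use descending induction on the rank of $V$. Let $\QQ V\subseteq H_\QQ$ be its span.

\emph{Case 1: the $G$-orbit of $\QQ V$ is finite.} This includes the case of maximal rank. Here $\QQ V$ is virtually invariant, so it contains $K$. Thus $r(K\cap H)\subseteq V$ for some integer $r\ge1$. For a cylinder $C$, define $d(C)\ge0$ by
\[
  \pairing{\gamma_C,K\cap H}=d(C)\,\ZZ .
\]
By~\eqref{eq:equiv}, $d$ is constant on each of the finitely many $G$-orbits of cylinders, so it is bounded.\footnote{This observation is taken from~\cite[Lemma~4.1]{AP}.} If $C\in B_q(V)$, then $d(C)\neq0$ and $q$ divides $r\,d(C)$. Hence $B_q(V)$ is empty for $q>r\max d$.

\emph{Case 2: the $G$-orbit of $\QQ V$ is infinite.} Given $m\ge1$, choose $\phi_1,\dots,\phi_m\in G$ such that the subspaces $\phi_i\QQ V$ are distinct. For $i<j$, the group
\[
  V_{ij}=V+\phi_i^{-1}\phi_jV
\]
contains $\eta$ and has larger rank than $V$. By~\eqref{eq:rules},
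\[
  \phi_iB_q(V)\cap\phi_jB_q(V)=\phi_iB_q(V_{ij}).
\]
Inclusion--exclusion and the invariance of $c$ give
\[
  c(S)\ \ge\ c\Bigl(\bigcup_{i=1}^m\phi_iB_q(V)\Bigr)
  \ \ge\ m\,c(B_q(V))-\sum_{i<j}c(B_q(V_{ij})).
\]
By induction, the last sum tends to $0$ as $q\to\infty$. Thus $\limsup_q c(B_q(V))\le c(S)/m$, and $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The cylinders counted by $N(\tS,L)$ are the good ones and the bad ones, and every bad cylinder lies in $B_q(\ZZ\eta)$ for every $q$. Hence
\[
  N(\cG,L)\le N(\tS,L)\le N(\cG,L)+N(B_q(\ZZ\eta),L).
\]
Divide by $\pi L^2$ and let $L\to\infty$, then let $q\to\infty$. Lemma~\ref{lem:density} and Proposition~\ref{prop:key} give the theorem, with $c(\tS)=c(\cG)$.
\end{proof}

\begin{remark}
The same proof counts cylinders on the $\ZZ^n$-cover defined by classes $\eta_1,\dots,\eta_n$. One replaces the condition of containing $\eta$ by that of containing every $\eta_i$.
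\end{remark}

\section{Finite intermediate cyclic covers}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For each divisor $k$ of $q$, let $Y_k$ be the set of cylinders $C$ for which $\pairing{\gamma_C,\eta}$ has order $k$ in $\ZZ/q\ZZ$. It is virtually invariant, being preserved by all affine maps that act trivially on $H/qH$. A cylinder in $Y_k$ lifts to $q/k$ cylinders on $\qS$, each $k$ times as long. So $\qS$ has $\sum_{k\mid q}(q/k)\,N(Y_k,L/k)$ cylinders of length at most $L$, and
\[
  \frac1q\,c(\qS)=\sum_{k\mid q}\frac{c(Y_k)}{k^3}.
\]
We have $\cG\subseteq Y_1$ and $Y_k\setminus\cG\subseteq B_{q/k}(\ZZ\eta)$. Therefore
\[
  0\le\frac1q\,c(\qS)-c(\cG)\le\sum_{k\mid q}\frac{c(B_{q/k}(\ZZ\eta))}{k^3}.
\]
The $k$-th term is at most $c(S)/k^3$, and for fixed $k$ it tends to $0$ by Proposition~\ref{prop:key}. Dominated convergence finishes the proof.
\end{proof}

\section{\texorpdfstring{$\ZZ$}{Z}-covers of square-tiled surfaces of genus \texorpdfstring{$2$}{2}}\label{sec:genus2}

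\subsection{Good cylinders in genus \texorpdfstring{$2$}{2}}

Now let $S$ be square-tiled of genus $2$. Let $H^{(0)}\subset H_\QQ$ be the subspace of zero holonomy classes, and $W\subseteq H^{(0)}$ the plane of absolute ones. Both are invariant under $\Aff(S)$. They coincide in $\cH(2)$, while $\dim H^{(0)}=3$ in $\cH(1,1)$.

The direction of any cylinder or saddle connection decomposes $S$ into cylinders $C_i$, and can be made horizontal by $\SL_2(\ZZ)$. We use two standard facts about this decomposition. First, $H$ is generated by the horizontal saddle connections together with one saddle connection $s_i$ crossing each $C_i$, and $\pairing{\gamma_{C_i},s_j}=\pm\delta_{ij}$. Second, there is an affine multitwist $T$ acting on $H$ by
\begin{equation}\label{eq:twist}
  (T-1)x=\sum_i n_i\pairing{\gamma_{C_i},x}\,\gamma_{C_i},\qquad n_i>0 .
\end{equation}
Since $(T-1)^2=0$, a line preserved by a positive power of $T$ is fixed pointwise by $T$.

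\begin{lemma}\label{lem:noline}
No line in $W$ is virtually invariant.
\end{lemma}

\begin{proof}
Suppose $x\in W$ spans such a line. Then $(T-1)x=0$ for every multitwist $T$. Intersecting~\eqref{eq:twist} with the absolute class $x$ gives $\sum_i n_i\pairing{\gamma_{C_i},x}^2=0$. Hence $x$ has zero intersection with every core curve on $S$. We show that $x=0$.

The hyperelliptic involution $\iota$ has derivative $-I$ and acts by $-1$ on absolute homology. It maps each cylinder to itself, exchanging the two boundaries.\footnote{Otherwise the cylinder and its image would have disjoint homologous core curves. In genus $2$ these bound an annulus, which contains no singularity by Gauss--Bonnet, contradicting maximality.} A shortest segment from a regular Weierstrass point to $\Sigma$, together with its image under $\iota$, forms a saddle connection preserved by $\iota$. We make it horizontal. There are at most four horizontal saddle connections, so $\iota$ exchanges at most one pair $e,e'$ of them and preserves the others.

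Orient them all to the right. Since $x$ has zero intersection with the horizontal core curves, it is a combination of horizontal saddle connections. One that is preserved by $\iota$ lies on both boundaries of a cylinder. Joining its two copies gives a closed geodesic that crosses it once and crosses no other, so its coefficient in $x$ is zero. If there is no exchanged pair, we are done. Otherwise $x=te+t'e'$, and
\[
  x=\tfrac12(x-\iota x)=\tfrac12(t+t')(e+e').
\]
Now $\hol(x)=0$ forces $t+t'=0$.
\end{proof}

\begin{proposition}\label{prop:genus2}
Let $\eta\ne0$ have zero holonomy. Then $K$ is $H^{(0)}$, or $W$, or the line $\QQ\eta$, and in each case it is invariant under $\Aff(S)$. If $K=H^{(0)}$, which always holds in $\cH(2)$, then a cylinder is good exactly when it is the only cylinder in its direction.
\end{proposition}

\begin{proof}
We have $K\subseteq H^{(0)}$, and Lemma~\ref{lem:noline} shows that $K\cap W$ is $W$ or $0$. In the first case $K$ is $W$ or $H^{(0)}$. In the second, $S\in\cH(1,1)$ and $K$ is a line. This line is invariant, since if $\phi K\ne K$ then $(K+\phi K)\cap W$ is a virtually invariant line in $W$.

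Suppose that $K=H^{(0)}$, and let $C_1$ be a horizontal cylinder. If it is the only one, then the coefficient of $s_1$ in a class of zero holonomy vanishes, so $C_1$ is good. Suppose there is another, $C_2$. Let $h_1,h_2$ be the heights, orient $s_1,s_2$ upwards, and take a horizontal saddle connection $e$. For a suitable $t\in\QQ$, the class $h_2s_1-h_1s_2+te$ has zero holonomy. Its intersection with $\gamma_{C_1}$ is $\pm h_2\ne0$, so $C_1$ is not good.
\end{proof}

In particular, $K$ is the smallest invariant subspace containing $\eta$, which is the subspace used in~\cite{AP}. The two notions of good cylinder therefore agree.

\subsection{The Hubert--Weitze-Schmith\"usen staircases}

For $a\ge3$ and $b\ge1$, the surface $S_{a,b}\in\cH(1,1)$ is tiled by $n=a+b$ squares, whose right and upper neighbours are given by
\[
  \sigma_h=(1\ 2\ \cdots\ a),\qquad \sigma_v=(1\ \ a\ \ a+1\ \cdots\ a+b).
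\]
Let $A$ and $B$ be the bottom edges of squares $1$ and $a$, oriented to the right. The edge $A$ is a closed saddle connection, while $B$ and the left edge of square $1$ each join the two different singularities. The staircase $\tS_{a,b}$ of~\cite{HS} is the cover defined by the zero holonomy class $\eta=B-A$.

The proof below uses the same multitwist as~\cite{AP}. Their argument with Weierstrass points is replaced by the parity of the monodromy group, an invariant studied by Zmiaikou~\cite{Zmi}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that $K=H^{(0)}$. The class $\eta$ is not absolute, so $K\ne W$. The flow in direction $(1,1)$ permutes the bottom edges of the squares by $\sigma_v\sigma_h$, which fixes $a$ and permutes the other $n-1$ labels cyclically. There are thus two cylinders in this direction. The short core curve stays in squares $1$ and $a$. The long one crosses $A$ once, misses $B$, and crosses the horizontal core curve $\alpha$ of square $a+1$ once. By~\eqref{eq:twist}, the corresponding multitwist satisfies $\pairing{\alpha,(T-1)\eta}\ne0$. So $\QQ\eta$ is not virtually invariant, and Proposition~\ref{prop:genus2} gives $K=H^{(0)}$.

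It remains to exclude directions with a single cylinder when $a$ and $b$ are odd. Suppose there is one, and make it horizontal by $\SL_2(\ZZ)$. The relative periods of $S_{a,b}$ include $(1,0)$ and $(0,1)$, so they form all of $\ZZ^2$. Their vertical components are multiples of the height of the cylinder, so this height is $1$ and the length is $n$. The core curve then covers a simple closed geodesic of the torus with degree $n$, and the monodromy of that geodesic is an $n$-cycle. As $n$ is even, this is an odd permutation. But the monodromy group is generated by $\sigma_h$ and $\sigma_v$, which are cycles of odd lengths $a$ and $b+2$, hence even permutations. This is a contradiction. So $\cG$ is empty and $c(\tS_{a,b})=0$.
\end{proof}

\end{document}
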